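\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}%
  \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\mint}{\Xint-}
\newcommand{\R}{\mathbb R}
\newcommand{\Ma}{\R^{N\times n}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbf E}
\newcommand{\WW}{\mathrm W}
\newcommand{\LL}{\mathrm L}
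\newcommand{\CC}{\mathrm C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\rel}[2]{G(#1\,|\,#2)}

\title[Averaged Excess Decay]{Averaged Excess Decay and\\ the Singular Set of Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A single comparison with a moving average shows that minimizers of strongly
quasiconvex integrals have fractionally differentiable gradients, and hence
singular sets of positive codimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{The result}
We give a short and elementary proof of a recent theorem of De Filippis,
Kristensen, Mingione and Strong \cite{DKMS}: the gradient of a local minimizer
of a strongly quasiconvex integral lies in a fractional Sobolev space, and its
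singular set has dimension less than $n$. That this set has measure zero was
proved by Evans \cite{Ev}, and in \cite{FH,GM,AF} for integrands depending also
on $(x,u)$. The question of its dimension was posed by Giaquinta \cite{GiaICM}.
Before \cite{DKMS}, answers were known for convex problems \cite{min03,km06}
and, in the quasiconvex case, for Lipschitz minimizers \cite{km07}. The proof in
\cite{DKMS} combines a Caccioppoli inequality with Dorronsoro's theorems
\cite{Dor,DorBesov} and the maximal theorem to reach a Carleson estimate, which
is then shown to improve itself. None of these results is used here. We prove
instead that, on average over the centres, the excess drops by a fixed factor
from one scale to the next, whether or not it is small. The idea is explained in
Remark~\ref{idea}, and its sources in Remark~\ref{sources}.

The setting is that of \cite{DKMS}. Let $n,N\ge2$ and $p\ge2$, let
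$\Omega\subset\R^n$ be open, and let
\begin{equation}\label{functional}
 \F[v;\Omega]:=\int_\Omega F(x,v,Dv)\dd x,
\end{equation}
where the Carath\'eodory function $F\colon\Omega\times\R^N\times\Ma\to\R$
satisfies
\begin{gather}
 F(x,y,\cdot)\in\CC^2(\Ma),\qquad
 \partial_{zz}F\ \text{is continuous in }(x,y,z),\tag{A1}\label{A1}\\
 \nu|z|^p-L\le F(x,y,z)\le L(1+|z|^p),\tag{A2}\label{A2}\\
 |\partial_{zz}F(x,y,z)|\le\Lambda(1+|z|^2)^{(p-2)/2},\tag{A3}\label{A3}\\
 \begin{split}
 &\int_B\bigl[F(x_0,y_0,z_0+D\psi)-F(x_0,y_0,z_0)\bigr]\dd x\\
 &\qquad\ge\lambda\int_B(1+|z_0|^2+|D\psi|^2)^{(p-2)/2}|D\psi|^2\dd x,
 \end{split}\tag{A4}\label{A4}\\
 |F(x,y,z)-F(x_0,y_0,z)|\le L_0\,\omega(|x-x_0|+|y-y_0|)(1+|z|^p).
 \tag{A5}\label{A5}
\end{gather}
These conditions are required for all $x,x_0\in\Omega$, $y,y_0\in\R^N$,
$z,z_0\in\Ma$, all balls $B\subset\R^n$ and all $\psi\in\CC^1_0(B,\R^N)$. By
\eqref{A2} and density, \eqref{A4} extends to $\psi\in\WW^{1,p}_0(B,\R^N)$. The
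constants satisfy $0<\nu\le L$, $\lambda,\Lambda>0$, $L_0\ge0$, and
$\omega(t)=\min\{1,t^\alpha\}$ with $0<\alpha\le1$. We write
\[
 \data=(n,N,p,\nu,L,\lambda,\Lambda),\qquad V(z)=(1+|z|^2)^{(p-2)/4}z .
\]

\begin{definition}
We call $u\in\WW^{1,p}_{\loc}(\Omega,\R^N)$ a \emph{local minimizer} of $\F$
when $\F[u;B]\le\F[w;B]$ for all balls $B\Subset\Omega$ and all
$w\in u+\WW^{1,p}_0(B,\R^N)$. Its \emph{singular set} $\Sigma_u$ consists of the
points of $\Omega$ that have no neighbourhood on which $Du$ agrees a.e.\ with a
H\"older continuous map.
\end{definition}

By a classical theorem of Giaquinta and Giusti \cite{GG82} (see also
\cite[Theorem~2.1]{km06}), condition \eqref{A2} provides an exponent
$q=q(n,N,p,\nu,L)>p$ such that every local minimizer satisfies
\begin{equation}\label{higher}
 Du\in\LL^q_{\loc}(\Omega;\Ma).
\end{equation}
The statement to be proved is \cite[Theorem~1.4]{DKMS}.

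\begin{theorem}\label{main}
Assume \eqref{A1}--\eqref{A5}. There is $s_0=s_0(n,p,\Lambda/\lambda)>0$ with
the following property. Let $u$ be a local minimizer of $\F$, let $q>p$ be as
in \eqref{higher}, and put
\[
 \sigma=\min\{\alpha,q-p\},\qquad s_*=\min\{s_0,\sigma/2\}.
\]
If $0<s<s_*$, then $V(Du)\in\WW^{s,2}_{\loc}(\Omega;\Ma)$ and
$Du\in\WW^{2s/p,p}_{\loc}(\Omega;\Ma)$. Whenever $B(x_0,8R)\Subset\Omega$ and
$0<R\le1$,
\begin{equation}\label{mainest}
 \begin{split}
 &[V(Du)]_{s,2;B(x_0,R)}^2+[Du]_{2s/p,p;B(x_0,R)}^p\\
 &\qquad\le\frac{c}{R^{2s}}\left[\int_{B(x_0,8R)}(1+|Du|^p)\dd x
       +R^\sigma\int_{B(x_0,8R)}|Du|^q\dd x\right]
 \end{split}
\end{equation}
with $c=c(\data,L_0,\alpha,q,s)$. Furthermore,
\begin{equation}\label{dim}
 \dim_{\mathcal H}\Sigma_u\le n-2s_*.
\end{equation}
\end{theorem}

\begin{remark}[The idea]\label{idea}
Take $p=2$ and $F=F(z)$. The variance $T$ of $Du$ on a ball of radius $r$ splits
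into three parts: the variance $I$ inside small interior balls of radius
$\varrho$, the variance of the averages over these balls, and a contribution
from a boundary layer. Replacing $u$ by its moving average away from the
boundary removes the first part and keeps the other two, up to a constant. By
quasiconvexity, such a change cannot reduce the variance by more than a fixed
factor. Hence $T\le K(T-I)$, that is, $I\le(1-1/K)T$. Since $K$ does not depend
on $\varrho/r$, the layer can be made so thin that this gain outweighs the
volume it occupies. For $p>2$ the same splitting holds if the variance is
replaced by the deficit in Jensen's inequality for $(1+|z|^2)^{p/2}$.
\end{remark}

\begin{remark}[Sources of the argument]\label{sources}
Bounding the singular set through fractional differentiability is the method of
\cite{min03,km06,DKMS}. Lemma~\ref{quasi} is a variant of the comparison behind
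Evans's Caccioppoli inequality \cite{Ev}, phrased in terms of the quasiminima of
\cite{GG84}. Its error term is handled as in \cite{km06,DKMS}. The function
$\rel{z}{z_0}$ below is a Bregman divergence \cite{Bregman}, and
\eqref{pyth} is a well-known property of such divergences, see \cite{BMDG}.
Uniform convexity replaces orthogonality in a similar way in Pisier's martingale
inequalities \cite{Pisier}. The passage from $T\le K(T-I)$ to decay is Widman's
hole filling \cite{Widman}, applied across scales as in quantitative
homogenization \cite{AS}. The integration over centres and the recovery of the
Gagliardo seminorm in Section~\ref{s.proof} are adapted from
\cite[Section~4]{DKMS}. What we add is Proposition~\ref{decay} and its proof.
\end{remark}

\section{Preliminaries and basic estimates}
Throughout, $u$, $q$ and $\sigma$ are as in Theorem~\ref{main}. The mean of $g$
over the ball $B(x,r)$ is denoted by $(g)_{x,r}$, and
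\[
 [g]_{s,\gamma;U}^\gamma
 =\int_U\int_U\frac{|g(y)-g(y')|^\gamma}{|y-y'|^{n+s\gamma}}\dd y\dd y'.
\]
Until the end of Section~\ref{s.decay}, the letter $c$ stands for constants
depending only on $p$ and $\Lambda/\lambda$, and $M$ for constants of the form
$L_0\,C(\data,q)$. Both may vary between occurrences. We write $a\approx b$ when
$a$ and $b$ bound each other up to factors depending only on $p$. For $f\ge0$
and a measurable set $S$, Fubini's theorem gives
\begin{equation}\label{fubini}
 \int_S(f)_{y,\varrho}\dd y=\mint_{B(0,\varrho)}\int_{S+h}f\dd y\dd h
 \le\int_{S+B(0,\varrho)}f\dd y.
\end{equation}

\subsection{Algebraic inequalities}
For $z,z_0\in\Ma$ and $t\ge0$ let
\begin{gather*}
 \jb z=(1+|z|^2)^{1/2},\qquad \phi_{z_0}(t)=\jb{z_0}^{p-2}t^2+t^p,\\
 G(z)=\jb z^p,\qquad
 \rel{z}{z_0}=G(z)-G(z_0)-\partial G(z_0)\cdot(z-z_0).
\end{gather*}
The next facts are standard.

\begin{lemma}
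For all $z,z_0\in\Ma$, $a,b\ge0$ and $0<\eps\le1$,
\begin{gather}
 \rel{z}{z_0}\approx\phi_{z_0}(|z-z_0|)\approx|V(z)-V(z_0)|^2,\label{equiv}\\
 (\jb{z_0}+a+b)^{p-2}ab\le c\,\eps\,\phi_{z_0}(a)+c\,\eps^{1-p}\phi_{z_0}(b).
 \label{young}
\end{gather}
\end{lemma}

\begin{proof}
Put $\xi=z-z_0$, $z_t=z_0+t\xi$ and $m=\jb{z_0}+|\xi|$, so that
$\phi_{z_0}(|\xi|)\approx m^{p-2}|\xi|^2$. We have
\[
 \rel{z}{z_0}=\int_0^1(1-t)\,\partial^2G(z_t)\xi\cdot\xi\dd t,\qquad
 V(z)-V(z_0)=\int_0^1\partial V(z_t)\xi\dd t.
\]
The matrices $\partial^2G(z_t)$ and $\partial V(z_t)$ are symmetric, with all
eigenvalues $\approx\jb{z_t}^{p-2}$ and $\approx\jb{z_t}^{(p-2)/2}$
respectively. Moreover $\jb{z_t}\le m$ on $[0,1]$, while $\jb{z_t}\ge m/6$ on
$[0,1/4]$ if $|\xi|\le2\jb{z_0}$, and on $[3/4,1]$ otherwise. This proves
\eqref{equiv}. The left-hand side of \eqref{young} is bounded by the first term
on the right if $b\le\eps a$, and by the second if $a\le b/\eps$.
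\end{proof}

\subsection{The excess}
For $B(x,r)\Subset\Omega$ we define
\[
 \E(x,r):=\mint_{B(x,r)}G(Du)\dd y-G\bigl((Du)_{x,r}\bigr)\ge0 .
\]
Affine functions commute with averaging, so for every $z_0\in\Ma$
\begin{equation}\label{pyth}
 \mint_{B(x,r)}\rel{Du}{z_0}\dd y=\E(x,r)+\rel{(Du)_{x,r}}{z_0}.
\end{equation}
Taking $z_0=(Du)_{x,r}$ and using \eqref{equiv}, we see that $\E$ is comparable
to the usual excess:
\begin{equation}\label{usual}
 \E(x,r)\approx\mint_{B(x,r)}\bigl|V(Du)-V\bigl((Du)_{x,r}\bigr)\bigr|^2\dd y.
\end{equation}

\subsection{Quasiminimality}
Up to an error caused by the coefficients, $u$ is a quasiminimizer of
$\int\phi_{z_0}(|Dv-z_0|)$, uniformly in $z_0$. This is the only step in the
proof of \eqref{mainest} that involves $F$, apart from \eqref{higher}.

\begin{lemma}\label{quasi}
Let $B=B(x,r)\Subset\Omega$ and $z_0\in\Ma$, and let
$w\in u+\WW^{1,p}_0(B,\R^N)$ with $Dw\in\LL^q(B)$. Then
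\[
 \begin{split}
 \int_B\phi_{z_0}(|Du-z_0|)\dd y
 &\le c\int_B\phi_{z_0}(|Dw-z_0|)\dd y\\
 &\quad+Mr^\sigma\int_B(1+|Du|^q+|Dw|^q)\dd y.
 \end{split}
\]
\end{lemma}

\begin{proof}
Set $a=(u)_{x,r}$, $F_0=F(x,a,\cdot)$, $\psi=u-w$ and $\xi=Dw-z_0$. Thus
$Du=z_0+D\psi+\xi$, and almost everywhere in $B$
\[
 \begin{split}
 &\bigl[F_0(Du)-F_0(Dw)\bigr]-\bigl[F_0(z_0+D\psi)-F_0(z_0)\bigr]\\
 &\qquad=\int_0^1\!\int_0^1
   \partial^2F_0(z_0+t_1D\psi+t_2\xi)\,D\psi\cdot\xi\dd t_1\dd t_2 .
 \end{split}
\]
By \eqref{A3}, the modulus of the right-hand side is at most
$\Lambda(\jb{z_0}+|D\psi|+|\xi|)^{p-2}|D\psi||\xi|$. Hence \eqref{A4} and
\eqref{young} give
\[
 \begin{split}
 \frac\lambda2\int_B\phi_{z_0}(|D\psi|)\dd y
 &\le\int_B\bigl[F_0(z_0+D\psi)-F_0(z_0)\bigr]\dd y\\
 &\le\int_B\bigl[F_0(Du)-F_0(Dw)\bigr]\dd y\\
 &\quad+c\Lambda\int_B
    \bigl[\eps\,\phi_{z_0}(|D\psi|)+\eps^{1-p}\phi_{z_0}(|\xi|)\bigr]\dd y.
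 \end{split}
\]
Choose $\eps=\eps(p,\Lambda/\lambda)$ so small that the term with the factor
$\eps$ can be absorbed on the left. Since
$\phi_{z_0}(|Du-z_0|)\le2^p[\phi_{z_0}(|D\psi|)+\phi_{z_0}(|\xi|)]$, it remains
to bound the integral of $F_0(Du)-F_0(Dw)$ from above. Using
$\F[u;B]\le\F[w;B]$, \eqref{A5}, $\omega(t)\le t^\sigma$ and $p+\sigma\le q$, we
find
\[
 \begin{split}
 \int_B\bigl[F_0(Du)-F_0(Dw)\bigr]\dd y
 &\le L_0r^\sigma\sum_{v=u,w}\int_B
    \Bigl(1+\frac{|v-a|}{r}\Bigr)^\sigma(1+|Dv|^p)\dd y\\
 &\le4L_0r^\sigma\sum_{v=u,w}\int_B
    \Bigl(1+\frac{|v-a|^q}{r^q}+|Dv|^q\Bigr)\dd y.
 \end{split}
\]
As $w-a=(u-a)-\psi$, Poincar\'e's inequalities in $\LL^q(B)$ for $u-a$ and for
$\psi$ complete the proof.
\end{proof}

\subsection{Regular points}
Two classical results are needed to pass from \eqref{mainest} to \eqref{dim},
and for that purpose only. The first is the criterion furnished by partial
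regularity theory.

\begin{lemma}[\cite{GM}; see also {\cite[Chapter~9]{Giusti}}]\label{criterion}
Let $u$ be a local minimizer of $\F$ under \eqref{A1}--\eqref{A5}, and let
$x\in\Omega$. If $(u)_{x,r}$ and $(Du)_{x,r}$ stay bounded and
$\mint_{B(x,r)}|Du-(Du)_{x,r}|^p\dd y\to0$ as $r\to0$, then $x\notin\Sigma_u$.
\end{lemma}

\begin{lemma}[{\cite[Section~2.4.3]{EG}}]\label{density}
If $f\in\LL^1(\R^n)$ and $0\le d<n$, then $r^{-d}\int_{B(x,r)}|f|\dd y\to0$ as
$r\to0$ for $\mathcal H^d$-almost every $x$.
\end{lemma}

\section{A decay estimate for the excess}\label{s.decay}

\begin{proposition}\label{decay}
There is $K=K(p,\Lambda/\lambda)\ge1$ such that, with
\begin{equation}\label{constants}
 \tau=\frac1{8nK},\qquad s_0=\frac1{4K\log(8nK)},
\end{equation}
every ball $B(x,r)\Subset\Omega$ satisfies
\begin{equation}\label{decayest}
 \mint_{B(x,(1-4\tau)r)}\E(y,\tau r)\dd y
 \le\tau^{2s_0}\,\E(x,r)+Mr^\sigma\mint_{B(x,r)}(1+|Du|^q)\dd y.
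\end{equation}
\end{proposition}

\begin{proof}
Write $B_t=B(x,t)$ and $z_0=(Du)_{x,r}$, and let $0<\varrho<r/4$. No constant
below depends on $\varrho$. The moving average $u_\varrho(y)=(u)_{y,\varrho}$ is
of class $\CC^1$ near $\overline{B}_{r-\varrho}$, with
$Du_\varrho(y)=(Du)_{y,\varrho}$. Put $A=B_r\setminus B_{r-3\varrho}$ and
\[
 T=\int_{B_r}\rel{Du}{z_0}\dd y=|B_r|\,\E(x,r),\qquad
 I=\int_{B_{r-4\varrho}}\E(y,\varrho)\dd y.
\]

\medskip
\noindent\emph{Step 1: Splitting the excess.}
For $y\in B_{r-\varrho}$, identity \eqref{pyth} reads
\[
 \E(y,\varrho)+\rel{Du_\varrho(y)}{z_0}=\bigl(\rel{Du}{z_0}\bigr)_{y,\varrho},
\]
and both terms on the left are nonnegative. Integrate this once over
$B_{r-\varrho}$ and once over $B_{r-4\varrho}$. By \eqref{fubini},
\[
 I+\int_{B_{r-\varrho}}\rel{Du_\varrho}{z_0}\dd y\le T,\qquad
 I\le\int_{B_{r-3\varrho}}\rel{Du}{z_0}\dd y.
\]
Consequently
\begin{equation}\label{split}
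 \int_{B_{r-\varrho}}\rel{Du_\varrho}{z_0}\dd y+\int_A\rel{Du}{z_0}\dd y
 \le2(T-I).
\end{equation}

\medskip
\noindent\emph{Step 2: The competitor.}
Let $\eta$ be the Lipschitz function that equals $1$ on $B_{r-2\varrho}$,
vanishes outside $B_{r-\varrho}$, and is affine in $|y-x|$ on
$S=B_{r-\varrho}\setminus B_{r-2\varrho}$. Define
\[
 w=u+\eta(u_\varrho-u)\in u+\WW^{1,p}_0(B_r,\R^N).
\]
Let $z\in\Ma$ and $1\le\gamma\le q$. Since $h\mapsto zh$ has mean zero on
$B(0,\varrho)$, for almost every $y\in S$ we have
\[
 u_\varrho(y)-u(y)=\mint_{B(0,\varrho)}\int_0^1\bigl(Du(y+th)-z\bigr)h\dd t\dd h.
\]
Here $y+th\in A$, so the inequality of Jensen and the theorem of Fubini give
$\int_S|u_\varrho-u|^\gamma\dd y\le\varrho^\gamma\int_A|Du-z|^\gamma\dd y$. Now
\[
 Dw-z=\eta(Du_\varrho-z)+(1-\eta)(Du-z)+(u_\varrho-u)\otimes D\eta
\]
and $|D\eta|=\varrho^{-1}\mathbf 1_S$. Therefore
\begin{equation}\label{competitor}
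 \int_{B_r}|Dw-z|^\gamma\dd y
 \le3^\gamma\int_{B_{r-\varrho}}|Du_\varrho-z|^\gamma\dd y
   +3^\gamma\int_A|Du-z|^\gamma\dd y.
\end{equation}
Take $z=z_0$ and $\gamma=2,p$ in \eqref{competitor}. Together with
\eqref{equiv} and \eqref{split}, this yields
\begin{equation}\label{cheap}
 \int_{B_r}\phi_{z_0}(|Dw-z_0|)\dd y\le c\,(T-I).
\end{equation}
Taking instead $z=0$ and $\gamma=q$, and using Jensen's inequality and
\eqref{fubini}, we get
\begin{equation}\label{Lq}
 \int_{B_r}|Dw|^q\dd y\le2\cdot3^q\int_{B_r}|Du|^q\dd y.
\end{equation}

\medskip
\noindent\emph{Step 3: Hole filling.}
Insert \eqref{cheap} and \eqref{Lq} into Lemma~\ref{quasi}, whose left-hand side
is $\approx T$. For some $K=K(p,\Lambda/\lambda)\ge1$ we obtain
\[
 T\le K(T-I)+Mr^\sigma\int_{B_r}(1+|Du|^q)\dd y,
\]
and so
\begin{equation}\label{filled}
 I\le\Bigl(1-\frac1K\Bigr)T+Mr^\sigma\int_{B_r}(1+|Du|^q)\dd y.
\end{equation}
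As $K$ is independent of $\varrho$, we may now choose $\varrho=\tau r$ with
$\tau$ as in \eqref{constants}. Then
\[
 \frac{|B_{r-4\varrho}|}{|B_r|}=(1-4\tau)^n\ge1-\frac1{2K},\qquad
 \frac{1-1/K}{1-1/(2K)}\le1-\frac1{2K}\le e^{-1/(2K)}=\tau^{2s_0}.
\]
Dividing \eqref{filled} by $|B_{r-4\varrho}|$ gives \eqref{decayest}.
\end{proof}

\section{Iteration and the proof of Theorem \ref{main}}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau$ and $s_0$ be as in \eqref{constants}. Fix $0<s<s_*$ and a ball
$B(x_0,8R)\Subset\Omega$ with $0<R\le1$. From now on $B_t=B(x_0,t)$, and $c$ may
depend on $\data,L_0,\alpha,q,s$.

\medskip
\noindent\emph{Step 1: Summing over scales.}
For $k\ge0$ put
\[
 r_k=2R\tau^k,\qquad e_k=\int_{B_{R+r_k}}\E(x,r_k)\dd x.
\]
All the balls $B(x,r_k)$ involved lie in $B_{5R}$. By \eqref{fubini}, each $e_k$
is at most $\int_{B_{5R}}G(Du)\dd x$. Integrate \eqref{decayest}, with $r=r_k$,
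over $x\in B_{R+r_k}$. The left-hand side becomes
\[
 \mint_{B(0,(1-4\tau)r_k)}\int_{B_{R+r_k}+h}\E(y,r_{k+1})\dd y\dd h .
\]
This is at least $e_{k+1}$, because $B_{R+r_k}+h\supset B_{R+r_{k+1}}$ for
$|h|\le(1-\tau)r_k$. Applying \eqref{fubini} to the error term, we arrive at
\begin{equation}\label{recursion}
 e_{k+1}\le\tau^{2s_0}e_k+Mr_k^\sigma\int_{B_{5R}}(1+|Du|^q)\dd x.
\end{equation}
Multiply by $r_{k+1}^{-2s}=\tau^{-2s}r_k^{-2s}$ and sum over $k<m$. The finite
sums $X_m=\sum_{k\le m}r_k^{-2s}e_k$ then satisfy
\[
 X_m\le r_0^{-2s}e_0+\tau^{2(s_0-s)}X_m
   +M\tau^{-2s}\sum_{k\ge0}r_k^{\sigma-2s}\int_{B_{5R}}(1+|Du|^q)\dd x.
\]
Since $s<s_0$, the middle term can be absorbed. Since $2s<\sigma$, the geometric
series converges. Letting $m\to\infty$ and recalling $R\le1$, we obtain
\begin{equation}\label{summed}
 \sum_{k\ge0}\frac{e_k}{r_k^{2s}}
 \le\frac c{R^{2s}}\left[\int_{B_{5R}}(1+|Du|^p)\dd x
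    +R^\sigma\int_{B_{5R}}|Du|^q\dd x\right].
\end{equation}

\medskip
\noindent\emph{Step 2: The seminorms.}
Let $g=V(Du)$. By \eqref{usual} and the triangle inequality,
\[
 \int_{B(x,r_k)}\int_{B(x,r_k)}|g(y)-g(y')|^2\dd y\dd y'
 \le c\,r_k^{2n}\,\E(x,r_k).
\]
If $y,y'\in B_R$ and $|y-y'|<r_k$, then every $x\in B((y+y')/2,r_k/2)$ belongs
to $B_{R+r_k}$ and has $y,y'\in B(x,r_k)$. Integration over $x\in B_{R+r_k}$
therefore gives
\[
 \iint_{\substack{y,y'\in B_R\\|y-y'|<r_k}}|g(y)-g(y')|^2\dd y\dd y'
 \le c\,r_k^ne_k.
\]
Any two distinct points of $B_R$ satisfy $\tau r_k\le|y-y'|<r_k$ for some
$k\ge0$. Hence
\[
 [Du]^p_{2s/p,p;B_R}\le c\,[g]_{s,2;B_R}^2\le c\sum_{k\ge0}\frac{e_k}{r_k^{2s}},
\]
where the first inequality comes from \eqref{equiv}. With \eqref{summed} this
proves \eqref{mainest}. As $Du\in\LL^p_{\loc}$ and $g\in\LL^2_{\loc}$, the two
local Sobolev statements follow by covering.

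\medskip
\noindent\emph{Step 3: The singular set.}
This last step is the usual one \cite{min03,km06}. By \eqref{mainest}, the
function
\[
 f(y)=\mathbf 1_{B_R}(y)\int_{B_R}\frac{|Du(y)-Du(y')|^p}{|y-y'|^{n+2s}}\dd y'
\]
is integrable. Let $n-2s<d<n$ and $\delta=(d+2s-n)/p>0$. By
Lemma~\ref{density}, for $\mathcal H^d$-almost every $x\in B_R$ and all
sufficiently small $r$,
\[
 \mint_{B(x,r)}|Du-(Du)_{x,r}|^p\dd y\le c\,r^{2s-n}\int_{B(x,r)}f\dd y
 \le c\,r^{p\delta}.
\]
At such a point $|(Du)_{x,r'}-(Du)_{x,r}|\le c\,r^\delta$ for $r/2\le r'\le r$.
Summing over dyadic radii shows that $(Du)_{x,r}$ stays bounded as $r\to0$, and
then so does $(|Du|)_{x,r}$. Poincar\'e's inequality gives
$|(u)_{x,r'}-(u)_{x,r}|\le c\,r\,(|Du|)_{x,r}$ for $r/2\le r'\le r$, so
$(u)_{x,r}$ stays bounded too. By Lemma~\ref{criterion}, $x\notin\Sigma_u$. Thus
$\mathcal H^d(\Sigma_u\cap B_R)=0$. Countably many such balls cover $\Omega$,
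and letting $d\downarrow n-2s$ and $s\uparrow s_*$ proves \eqref{dim}.
\end{proof}

\begin{remark}[Comparison with \cite{DKMS}]
The Caccioppoli inequality compares $u$ with an affine map. It leaves on its
right-hand side the distance of $u$ from affine maps, and summing these
distances over all scales is what calls for Dorronsoro's theorems. Comparison
with $u_\varrho$ leaves $T-I$ instead, which is already a difference between two
scales. Moreover, \eqref{pyth} is exact for every $p$ and every $z_0$, so the
weight $\jb{z_0}^{p-2}$ never has to be controlled by a maximal function.
\end{remark}

\begin{remark}[The exponent]
The value of $s_0$ in \eqref{constants} does not involve $N$, $\nu$ or $L$. For
fixed $p$ and $\Lambda/\lambda$ it is of order $1/\log n$, whereas the exponent
produced by \cite[Lemma~4.1]{DKMS} is at most $4^{-n-1}$. We do not claim that
it is optimal. When $L_0=0$ we have $M=0$ in \eqref{recursion}, and
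Theorem~\ref{main} holds with $s_*=s_0$, in analogy with
\cite[Remark~4.2]{DKMS}.
\end{remark}

\end{document}
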